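\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
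\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof for generalized linear periods]{A short proof of the classification of generalized linear periods for inner forms of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be a central division algebra over a $p$-adic field. Sharma recently determined the irreducible representations of $\GL_n(\D)$ with a twisted linear period along $\GL_1(\D)\times\GL_{n-1}(\D)$, proved that the period is unique, and described these representations by their Langlands parameters. We give a short proof of all three results. It compares the filtrations attached to two opposite mirabolic subgroups, and passes from $\GL_2(\D)$ to $\GL_n(\D)$ in one step, with no induction on $n$.
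\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Periods and distinction}
Given a closed subgroup $H$ of a $p$-adic group $G$ and a character $\chi$ of $H$, a smooth representation $\pi$ of $G$ is called \emph{$(H,\chi)$-distinguished} when $\Hom_H(\pi,\chi)\ne0$. For a symmetric subgroup $H$, one would like to list the irreducible distinguished representations, to know the dimension of this space, and to read distinction off the Langlands parameter. Sharma \cite{Sha26} has done all three for the pair considered below. The theorems of this article are those of \cite{Sha26}; our contribution is a much shorter proof.

\subsection{The problem}
Fix a non-Archimedean local field $\F$ of characteristic zero and a central division $\F$-algebra $\D$ of index $e$. Write $G_m=\GL_m(\D)$ and
$$\nu=|\Nrd|_\F^{\,e}.$$
We include the exponent $e$ to lighten the formulas, so our $\nu^x$ is the $\nu^{ex}$ of \cite{Sha26}. For $s\in\R$, consider the block diagonal subgroup $H_{1,n-1}=G_1\times G_{n-1}$ of $G_n$ and its character
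$$\chi_s(\diag(y,g))=\nu(y)^{s}\nu(g)^{-s}.$$
For a smooth representation $V$ of $G_n$, put $d_s(V)=\dim\Hom_{H_{1,n-1}}(V,\chi_s)$. The problem is to compute $d_s$ on $\Irr(G_n)$.

For $\D=\F$, the classification goes back to Prasad \cite{Pra93} for $n=3$, Flicker \cite{Fli93} for unitary representations, and Venketasubramanian \cite{Ven13} in general; see \cite{SV17} for modular representations. For quaternion $\D$, the answer was conjectured in \cite{DSV26} for $s=0$ and in \cite{DS26} for all $s$. In that case Chen and Huang \cite{CH26} proved the classification for $s=0$, and Li, Lu and Xiao \cite{LLX26} proved multiplicity one. To our knowledge, the only earlier proof covering all $e$ and $s$ is that of \cite{Sha26}.

\subsection{The main results}
We write $\times$ for normalized parabolic induction, $\one_m$ for the trivial character of $G_m$, and $\varphi_\pi$ for the Langlands parameter of $\pi$ (see \S\ref{sec:langlands}). Let $\T$ consist of the infinite-dimensional $\tau\in\Irr(G_2)$ with $d_0(\tau)\ne0$. Let $Q_n$ be the unique irreducible quotient of $\nu^{1/2}\times\nu^{(n+1)/2}$, induced from $G_{n-1}\times G_1$, and let $\widetilde Q_n$ be its contragredient. Three representations govern the answer:
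\begin{align*}
\alpha&=\nu^{-s}&&\text{as a character of }G_{n-2},\\
\xi_1&=\nu^{-s-\frac12}\times\nu^{s+\frac{n-1}2}&&\text{induced from }G_{n-1}\times G_1,\\
\xi_2&=\nu^{s-\frac{n-1}2}\times\nu^{-s+\frac12}&&\text{induced from }G_1\times G_{n-1}.
\end{align*}

\begin{mainthm}[The case $n\ge3$]\label{thm:A}
Let $n\ge3$, $s\in\R$ and $\pi\in\Irr(G_n)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Classification.)} We have $d_s(\pi)\ne0$ exactly when $\pi$ is one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the unique irreducible subrepresentation $\pi_1$ of $\xi_1$, which is $\one_n$ for $s=0$, $\nu^{n/2}\widetilde Q_n$ for $s=-\frac n2$, and $\xi_1$ itself otherwise;
\item the unique irreducible subrepresentation $\pi_2$ of $\xi_2$, which is $\one_n$ for $s=0$, $\nu^{-n/2}Q_n$ for $s=\frac n2$, and $\xi_2$ itself otherwise;
\item an irreducible product $\alpha\times\tau$ with $\tau\in\T$.
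\end{enumerate}
\item \textup{(Multiplicity one.)} We have $d_s(\pi)\le1$.
\item \textup{(Langlands parameters.)} We have $d_s(\pi)\ne0$ exactly when $\varphi_\pi\simeq\varphi_\alpha\oplus\varphi_\tau$, where either $\tau\in\T$, or $\tau=\one_2$ and $s=\pm\frac{n-2}2$.
\end{enumerate}
\end{mainthm}

The set $\T$ is described by Shalika functionals. Fix a nontrivial character $\psi_\F$ of $\F$. For a smooth representation $W$ of $G_2$, put $\Sh(W)=\Hom_S(W,\psi)$, where
$$S=\left\{\begin{pmatrix}y&0\\0&y\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}:y\in\D^\times,\ u\in\D\right\}$$
and $\psi$ sends the displayed element to $\psi_\F(\Trd u)$. For $\sigma\in\Irr(G_1)$, let $\Sp_2(\sigma)$ and $\St_2(\sigma)$ be the generalized Speh and Steinberg representations of $G_2$.

\begin{mainthm}[The case $n=2$]\label{thm:B}
Let $s\in\R$ and $\tau\in\Irr(G_2)$.
\begin{enumerate}[label=\textup{(\roman*)}]
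\item If $\tau$ is infinite-dimensional, then $d_s(\tau)=\dim\Sh(\tau)\le1$. Otherwise $\Sh(\tau)=0$, and $d_s(\tau)\neq0$ only for $\tau=\one_2$ and $s=0$. In particular, $\tau\in\T$ if and only if $\Sh(\tau)\ne0$.
\item An irreducible product $\sigma\times\sigma'$ lies in $\T$ if and only if $\sigma'\simeq\widetilde\sigma$. If $\sigma$ is not self-dual, neither $\Sp_2(\sigma)$ nor $\St_2(\sigma)$ lies in $\T$. If $\sigma$ is self-dual, exactly one of them does, and it is $\St_2(\sigma)$ when $\sigma$ is a character.
\end{enumerate}
\end{mainthm}

\subsection{Method}
The proofs in \cite{Sha26,CH26} write $\pi$ as a quotient of an induced representation, apply Mackey theory on a Grassmannian, and then rule out unwanted constituents family by family. We restrict $\pi$ itself to a parabolic subgroup of type $(n-1,1)$. This shows at once that a distinguished $\pi$ either is $\pi_1$ or embeds in a product $\alpha\times\tau$. The opposite parabolic subgroup shows that $\pi$ either is $\pi_2$ or embeds in a product $\tau'\times\alpha$. When both embeddings exist, a count in the Jacquet module forces $\alpha\times\tau$ to be irreducible, and also bounds the multiplicity. So the unwanted constituents never have to be listed.

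The only facts about periods that we import concern $G_2$; they are stated in \S\ref{ss:known}. We need neither the M\oe glin--Waldspurger algorithm nor the results of \cite{ALMSY24} on discrete series and on $G_3$, all of which enter \cite{Sha26}.

Several ingredients have a history. For $\D=\F$, the mirabolic filtration was applied to this problem in \cite{Pra93,Fli93}, and the resulting conditions on derivatives appear, alongside Mackey theory, in \cite{Ven13,SV17}. A version of the filtration over $\D$ is in an appendix of \cite{ALMSY24}. Chan \cite{Cha21} compares left and right filtrations in the study of branching laws. The passage to the opposite algebra, and the use of a constituent of multiplicity one in a Jacquet module, are standard devices; see \cite{LM16}. Our count of Jordan blocks is modelled on arguments for affine Hecke algebras \cite{Kle05}. The proof of Theorem~\ref{thm:B} is a condensed form of the one in \cite{Sha26}, which builds on \cite{PR00,Rag07}, and the integral in Proposition~\ref{prop:existence} is the usual closed orbit period.

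\subsection{Organization}
After the preliminaries of Section~\ref{sec:prelim}, we derive the basic inequality in Section~\ref{sec:mirabolic} and prove Theorem~\ref{thm:B} in Section~\ref{sec:rank-two}. Parts (i) and (ii) of Theorem~\ref{thm:A} are proved together in Section~\ref{sec:classification}, and part (iii) in Section~\ref{sec:langlands}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Parabolic induction and Jacquet modules}\label{ss:reps}
Representations are smooth and complex, and constituents are counted with multiplicity. Let $P_{(k,l)}=M_{(k,l)}N_{(k,l)}$ be the block upper triangular parabolic subgroup of $G_{k+l}$. Its modulus character is $\delta_{(k,l)}(\diag(g,h))=\nu(g)^l\nu(h)^{-k}$. We denote the normalized Jacquet functor by $r_{(k,l)}$; it is exact, and preserves finite length and cuspidal support. For finite length representations $\rho$ of $G_k$, $\rho'$ of $G_l$ and $\pi$ of $G_{k+l}$, the two adjunctions read
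\begin{equation}\label{eq:adj}
\Hom(\pi,\rho\times\rho')=\Hom(r_{(k,l)}\pi,\rho\otimes\rho'),\qquad
\Hom(\rho'\times\rho,\pi)=\Hom(\rho\otimes\rho',r_{(k,l)}\pi).
\end{equation}
The products $\rho\times\rho'$ and $\rho'\times\rho$ have the same constituents. By the \emph{geometric lemma}, $r_{(k,l)}(V_1\times V_2)$ has a filtration with graded pieces $(\rho_1\times\rho_2)\otimes(\rho_1'\times\rho_2')$, where $\rho_i\otimes\rho_i'$ runs over the constituents of $r_{(k_i,l_i)}(V_i)$, with $k_1+k_2=k$ and $l_1+l_2=l$. See \cite{BZ77,Ren10}.

\subsection{Segments and the Langlands classification}\label{ss:segments}
For $x,x'\in\R$ with $x'-x\in\Z_{\ge0}$, let $[x,x']$ be the segment $(\nu^x,\nu^{x+1},\dots,\nu^{x'})$ of characters of $G_1$, and put $[x]=[x,x]$. Let $Z[x,x']$ be the character $\nu^{(x+x')/2}$ of $G_{x'-x+1}$; a factor $Z[x,x-1]$ is omitted. The character $Z[x,x']$ embeds in $\nu^x\times\dots\times\nu^{x'}$, and its Jacquet modules are the $Z[x,t]\otimes Z[t+1,x']$. For the Steinberg representation $\St_2$, we have $r_{(1,1)}\St_2=\nu^{1/2}\otimes\nu^{-1/2}$. We use the following general facts.
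\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} The product $Z[x,x']\times\nu^t$ is irreducible unless $t\in\{x-1,x'+1\}$. In these two cases it is a nonsplit extension of two non-isomorphic irreducible representations. Its subrepresentation is $Z[x,x'+1]$ if $t=x'+1$, and its quotient is $Z[x-1,x']$ if $t=x-1$. Exchanging the factors exchanges the subrepresentation and the quotient.
\item\label{S2} If $\tau$ is irreducible and its cuspidal support contains neither $\nu^{x-1}$ nor $\nu^{x'+1}$, then $Z[x,x']\times\tau$ is irreducible.
\item\label{S3} The product $Z[x,x']\times\St_2$ is irreducible unless $x=\frac32$ or $x'=-\frac32$.
\item\label{S4} An irreducible $\pi$ is determined by its Langlands multisegment $\mm(\pi)$. It is the unique irreducible subrepresentation of the product of the discrete series attached to the segments of $\mm(\pi)$, taken in increasing order of exponents. If $\pi\times\pi'$ is irreducible, its multisegment is $\mm(\pi)+\mm(\pi')$. We have $\mm(Z[x,x'])=[x]+[x+1]+\dots+[x']$ and $\mm(\St_2)=[-\frac12,\frac12]$.
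\end{enumerate}
Facts \ref{S1}, \ref{S2} and \ref{S4} belong to the classification of $\Irr(G_m)$ \cite{Tad90,LM16}; in \ref{S2}, no segment of $\tau$ can be linked to $[x,x']$. Fact \ref{S3} is a case of the criterion of \cite{BLM13}: a product $Z(\Delta)\times L(\Delta')$ of a Zelevinsky and a Langlands segment representation is reducible if and only if $\Delta$ and $\Delta'$ are disjoint and their union is a segment.

For $n\ge3$, put $a=-s-\frac{n-3}2$ and $b=-s+\frac{n-3}2$. Then $a\le b$ and
$$\alpha=Z[a,b],\qquad \xi_1=Z[a-1,b]\times\nu^{1-a},\qquad \xi_2=\nu^{-b-1}\times Z[a,b+1].$$
By \ref{S1}, $\xi_i$ has a unique irreducible subrepresentation $\pi_i$. Moreover, $\xi_1$ is reducible only for $s\in\{0,-\frac n2\}$, $\xi_2$ is reducible only for $s\in\{0,\frac n2\}$, and $\pi_1=\pi_2=\one_n$ for $s=0$. The remaining two identifications in Theorem~\ref{thm:A}(i) follow from the definition of $Q_n$ and a twist, by taking contragredients for $\pi_1$ and by exchanging the factors for $\pi_2$.

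For $x\in\R$, let $\tau_x$ be the unique irreducible subrepresentation of $\nu^x\times\nu^{-x}$. Thus
$$\tau_{1/2}=\St_2,\qquad\tau_{-1/2}=\one_2,\qquad\tau_x=\nu^x\times\nu^{-x}\simeq\tau_{-x}\quad(x\ne\pm\tfrac12).$$

\subsection{A symmetry}\label{ss:symmetry}
Let $w$ be the antidiagonal permutation matrix. The map $g\mapsto w\,{}^t(g^{-1})\,w$ is an isomorphism from $\GL_m(\D)$ onto $\GL_m(\D^{\mathrm{op}})$. Transporting representations along it reverses the order of the factors in a product and replaces $\nu$ by $\nu^{-1}$. It takes $(H_{1,n-1},\chi_s)$ to a conjugate of $(H_{1,n-1},\chi_{-s})$. It respects $\T$, each $\tau_x$, and sums of Langlands multisegments. Its effect on our data is therefore
$$s\mapsto-s,\qquad[a,b]\mapsto[-b,-a],\qquad\xi_1\leftrightarrow\xi_2,\qquad\pi_1\leftrightarrow\pi_2.$$
Since all our statements are proved for every $\D$, each one implies its mirror image. The words \emph{by symmetry} refer to this.

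\subsection{Two known results}\label{ss:known}
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} For every $\tau\in\Irr(G_2)$, we have $d_0(\tau)\le1$. See \cite{Pra99}, or \cite[Theorem 2.5]{ALMSY24}.
\item\label{K2} For $\sigma,\sigma'\in\Irr(G_1)$, the twisted Jacquet module $(\sigma\times\sigma')_{N_{(1,1)},\psi}$ is isomorphic to $\sigma\otimes\sigma'$ as a representation of the diagonal $\D^\times$ \cite[Theorem 2.1]{PR00}. Hence $\dim\Sh(\sigma\times\sigma')$ is $1$ if $\sigma'\simeq\widetilde\sigma$, and $0$ otherwise.
\end{enumerate}

\section{The mirabolic filtration}\label{sec:mirabolic}

Let $n\ge2$. From now on, we replace $(H_{1,n-1},\chi_s)$ by the conjugate pair
$$H=M_{(n-1,1)},\qquad\chi(\diag(g,y))=\nu(g)^{-s}\nu(y)^s,$$
so that $d_s(V)=\dim\Hom_H(V,\chi)$. Put $U=N_{(n-1,1)}$, and let $V(U)$ be the kernel of the map from $V$ to its coinvariants $V_U$.

Define a representation $W(V)$ of $G_2$ by requiring that $\alpha\otimes W(V)$ be the largest quotient of $r_{(n-2,2)}V$ on which $G_{n-2}$ acts through $\alpha$. For $n=2$, this means $W(V)=V$. If $V$ has finite length, so does $W(V)$, and \eqref{eq:adj} gives
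\begin{equation}\label{eq:W}
\Hom_{G_2}(W(V),\tau)=\Hom_{G_n}(V,\alpha\times\tau)\qquad(\tau\in\Irr(G_2)).
\end{equation}

\begin{proposition}\label{prop:mirabolic}
For every representation $V$ of $G_n$, we have
$$\Hom_H(V_U,\chi)\simeq\Hom_{G_n}(V,\xi_1),\qquad\Hom_H(V(U),\chi)\simeq\Sh(W(V)).$$
Consequently,
\begin{equation}\label{eq:bound}
\dim\Hom_{G_n}(V,\xi_1)\ \le\ d_s(V)\ \le\ \dim\Hom_{G_n}(V,\xi_1)+\dim\Sh(W(V)).
\end{equation}
\end{proposition}

\begin{proof}
The first isomorphism is Frobenius reciprocity, as $\chi\,\delta_{(n-1,1)}^{-1/2}=\nu^{-s-\frac12}\otimes\nu^{s+\frac{n-1}2}$.

For the second, identify $U$ with the column vectors in $\D^{n-1}$. Its characters are $\psi_\lambda(u)=\psi_\F(\Trd(\lambda u))$, for row vectors $\lambda$. By Fourier transform on $U$, the space $V$ is the space of compactly supported sections of an $H$-equivariant $\ell$-sheaf on the set of all $\lambda$, with stalks $V_{U,\psi_\lambda}$. The element $\diag(g,y)$ acts by $\lambda\mapsto y\lambda g^{-1}$, so there are two orbits: the origin, and the open orbit of $\lambda_0=(0,\dots,0,1)$. The sections that vanish at the origin form $V(U)$. Hence, as in \cite[\S\S1.14, 2.23, 5]{BZ76},
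$$V(U)\simeq\ind_K^H\big(V_{U,\psi_{\lambda_0}}\big),$$
where $\ind$ is unnormalized compact induction and $K$ is the stabilizer of $\lambda_0$:
$$K=\left\{\begin{pmatrix}g'&*&0\\0&y&0\\0&0&y\end{pmatrix}:g'\in G_{n-2},\ y\in\D^\times\right\}.$$
By \cite[Proposition 2.29]{BZ76}, we get $\Hom_H(V(U),\chi)\simeq\Hom_K(V_{U,\psi_{\lambda_0}},\chi\delta_K)$, where $\delta_K=\nu(g')\nu(y)^{2-n}$ is the modulus character of $K$. On $K$, we have $\chi=\alpha(g')$ and $\delta_K=\delta_{(n-2,2)}^{1/2}$. Also $KU=(G_{n-2}\times S)N_{(n-2,2)}$, and $\psi_{\lambda_0}$ is trivial on $U\cap N_{(n-2,2)}$ and equals $\psi$ on $U\cap S$. So this space is
$$\Hom_{G_{n-2}\times S}(r_{(n-2,2)}V,\alpha\otimes\psi)=\Sh(W(V)).$$
Applying $\Hom_H(-,\chi)$ to $0\to V(U)\to V\to V_U\to0$ gives \eqref{eq:bound}.
\end{proof}

\section{The case \texorpdfstring{$n=2$}{n=2}}\label{sec:rank-two}

The functor $\Sh$ is left exact, and it vanishes on characters. On representations with a given central character it is exact, because the twisted Jacquet functor is exact and $\D^\times/\F^\times$ is compact.

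\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) A finite-dimensional $\tau$ is a character of $G_2$, and the assertions are then clear. Let $\tau$ be infinite-dimensional.

Suppose first that $\chi$ is not a constituent of the finite-dimensional representation $\tau_U$. Let $H^0$ be the maximal compact subgroup of $H=\D^\times\times\D^\times$. It is normal, $\chi$ is trivial on it, and $\Lambda=H/H^0\simeq\Z^2$. Thus $\Hom_H(X,\chi)=\Hom_\Lambda(X^{H^0},\chi)$ for every $X$. Choose $p\in\C[\Lambda]$ that annihilates $(\tau_U)^{H^0}$ and satisfies $\chi(p)=1$. Then $p$ maps $\tau^{H^0}$ into $\tau(U)^{H^0}$, and $\ell\mapsto\ell\circ p$ is inverse to the restriction map $\Hom_H(\tau,\chi)\to\Hom_H(\tau(U),\chi)$. Proposition~\ref{prop:mirabolic} now gives $d_s(\tau)=\dim\Sh(\tau)$.

This argument applies unless $\nu^{-s-\frac12}\otimes\nu^{s+\frac12}$ occurs in $r_{(1,1)}\tau$. If it failed for both $s$ and $-s$, the cuspidal support of $\tau$ would give $|s+\frac12|=|s-\frac12|$. Then $s=0$ and $\nu^{-1/2}\otimes\nu^{1/2}$ would occur in $r_{(1,1)}\tau$, so $\tau=\one_2$, which is excluded. Conjugation by $w$ shows that $d_s(\tau)=d_{-s}(\tau)$. Therefore $d_s(\tau)=\dim\Sh(\tau)$ for all $s$, and this number is at most one by \ref{K1}.

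(ii) The first assertion is \ref{K2}. The representations $\Sp_2(\sigma)$ and $\St_2(\sigma)$ are by definition the two constituents of a product $\nu^{-t}\sigma\times\nu^{t}\sigma$, for a certain $t>0$. By exactness and \ref{K2}, the sum of the dimensions of their spaces $\Sh$ is $1$ if $\sigma$ is self-dual, and $0$ otherwise. If $\sigma$ is a character, so is $\Sp_2(\sigma)$.
\end{proof}

\begin{corollary}\label{cor:T}
We have $\tau_x\in\T$ for all $x\ne-\frac12$. Conversely, if $\tau\in\T$ has $\nu^x$ in its cuspidal support, then $\tau\simeq\tau_{|x|}$.
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem~\ref{thm:B}(ii). In the second, $\tau$ is a constituent of some $\nu^x\times\sigma$. By exactness $\Sh(\nu^x\times\sigma)\ne0$, so $\sigma=\nu^{-x}$ by \ref{K2}. The only infinite-dimensional constituent of $\nu^x\times\nu^{-x}$ is $\tau_{|x|}$.
\end{proof}

\section{Classification and multiplicity one for \texorpdfstring{$n\ge3$}{n>=3}}\label{sec:classification}

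Throughout the rest of the article, $n\ge3$.

\subsection{The listed representations}

\begin{proposition}\label{prop:pi12}
We have $d_s(\pi_1)=d_s(\pi_2)=1$.
\end{proposition}

\begin{proof}
By symmetry, it is enough to treat $\pi_1$. The geometric lemma filters $r_{(n-2,2)}\xi_1$ by
$$Z[a-1,b-1]\otimes(\nu^b\times\nu^{1-a})\qquad\text{and}\qquad(Z[a-1,b-2]\times\nu^{1-a})\otimes Z[b-1,b].$$
Since $Z[a-1,b-1]\ne\alpha$, every constituent of $W(\pi_1)$ is the character $Z[b-1,b]$. Hence $\Sh(W(\pi_1))=0$, and \eqref{eq:bound} gives $d_s(\pi_1)=\dim\Hom(\pi_1,\xi_1)=1$.
\end{proof}

\begin{proposition}\label{prop:existence}
If $\tau\in\T$, then $d_s(\alpha\times\tau)\ne0$.
\end{proposition}

\begin{proof}
Put $t=-s-\frac{n-2}2$. Theorem~\ref{thm:B} provides a linear form $\mu\ne0$ on $\tau$ that transforms under $G_1\times G_1$ by $\nu^t\otimes\nu^{-t}$. Consider the parabolic subgroup $R=H\cap P_{(n-2,2)}=P_{(n-2,1)}\times G_1$ of $H$. For $f\in\alpha\times\tau$ and $h\in H$, put $\phi_f(h)=\chi(h)^{-1}\mu(f(h))$. Left translation by an element of $R$ with diagonal part $\diag(g',y,y')$ multiplies $\phi_f$ by
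$$\nu(g')^s\nu(y)^s\nu(y')^{-s}\cdot\nu(g')^{1-s}\nu(yy')^{-\frac{n-2}2}\cdot\nu(y)^t\nu(y')^{-t}=\nu(g')\nu(y)^{2-n},$$
which is the modulus character of $R$. So $f\mapsto\int_{R\backslash H}\phi_f$ is well defined and lies in $\Hom_H(\alpha\times\tau,\chi)$. The orbit $R\backslash H$ is compact, hence closed in $P_{(n-2,2)}\backslash G_n$. Therefore every smooth function on $H$ with this transformation law is some $\phi_f$, and the linear form is nonzero.
\end{proof}

\subsection{Reducibility of \texorpdfstring{$\alpha\times\tau$}{alpha x tau}}

\begin{lemma}\label{lem:reducible}
If $\tau\in\T$ and $\alpha\times\tau$ is reducible, then $\tau\simeq\tau_{a-1}$ or $\tau\simeq\tau_{-b-1}$.
\end{lemma}

\begin{proof}
If $\tau=\St_2=\tau_{1/2}$, this is \ref{S3}. Otherwise, the cuspidal support of $\tau$ contains $\nu^{a-1}$ or $\nu^{b+1}$ by \ref{S2}, and we apply Corollary~\ref{cor:T}, recalling that $\tau_x\simeq\tau_{-x}$ for $x\ne\pm\frac12$.
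\end{proof}

\subsection{The key proposition}

\begin{proposition}\label{prop:key}
Let $\pi\in\Irr(G_n)$ satisfy $d_s(\pi)\ne0$, and suppose that $\pi$ is neither $\pi_1$ nor $\pi_2$. Then $\pi\simeq\alpha\times\tau$ for some $\tau\in\T$, and $d_s(\pi)=1$.
\end{proposition}

\begin{proof}
Put $W=W(\pi)$. Since $\Hom(\pi,\xi_1)=0$, inequality \eqref{eq:bound}, the left exactness of $\Sh$ and Theorem~\ref{thm:B}(i) give
\begin{equation}\label{eq:count}
1\le d_s(\pi)\le\#\{\text{constituents of $W$ that lie in }\T\}.
\end{equation}
Choose an irreducible quotient $\tau$ of $W$. By \eqref{eq:W}, and then by symmetry, there are embeddings
$$\pi\hookrightarrow\alpha\times\tau\qquad\text{and}\qquad\pi\hookrightarrow\tau'\times\alpha$$
for some $\tau'\in\Irr(G_2)$. Let $\cc$ be the multiset obtained by removing $[a,b]$ from the cuspidal support of $\pi$. It is the cuspidal support of $\tau'$ and of every constituent of $W$.

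\smallskip
\emph{Case 1: $\nu^b\notin\cc$.} Let $\rho\in\Irr(G_2)$ have cuspidal support $\cc$. In the geometric lemma for $r_{(n-2,2)}(\alpha\times\rho)$, every piece other than $\alpha\otimes\rho$ has $\nu^b$ missing from the support of its first factor. Hence:
\begin{itemize}
\item[$(*)$] $\alpha\otimes\rho$ occurs once in $r_{(n-2,2)}(\alpha\times\rho)$, and no other constituent has first factor $\alpha$. The same holds for $r_{(n-2,2)}(\rho\times\alpha)$.
\end{itemize}
The first embedding and $(*)$ show that $W=\tau$. By \eqref{eq:count}, we get $\tau\in\T$ and $d_s(\pi)=1$. As $\alpha\otimes\tau$ occurs in $r_{(n-2,2)}\pi$, the second embedding and $(*)$ show that $\tau'\simeq\tau$. So we may regard $\pi$ as a subrepresentation of $\tau\times\alpha$.

If it were proper, $(\tau\times\alpha)/\pi$ would have an irreducible quotient $\pi'$. By the second adjunction in \eqref{eq:adj}, $\alpha\otimes\tau$ would occur in $r_{(n-2,2)}\pi'$ as well as in $r_{(n-2,2)}\pi$, contrary to $(*)$. Thus $\pi=\tau\times\alpha\simeq\alpha\times\tau$.

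\smallskip
\emph{Case 2: $\nu^a\notin\cc$.} This follows from Case 1 by symmetry.

\smallskip
\emph{Case 3: $\nu^a,\nu^b\in\cc$.} By symmetry we may assume that $s\le0$, so that $b\ge0$. By \eqref{eq:count} and Corollary~\ref{cor:T}, we have $\cc=\{\nu^b,\nu^{-b}\}$, hence $a=\pm b$, and $\tau_b$ occurs in $W$ with some multiplicity $k\ge d_s(\pi)$. The only other possible constituent of $W$ is $\one_2$, when $b=\frac12$.

We first identify $\pi$. The character $\one_2$ is not a quotient of $W$. Indeed, otherwise $b=\frac12$ and $\pi\hookrightarrow\alpha\times\one_2$, so every constituent of $r_{(n-1,1)}\pi$ has last factor $\nu^{1/2}$ by the geometric lemma. But $\St_2$ occurs in $W$, and this produces the last factor $\nu^{-1/2}$. Hence $\tau=\tau_b$.

Comparing cuspidal supports, we see that $\tau_b\not\simeq\tau_{-b-1}$. Likewise $\tau_b\not\simeq\tau_{a-1}$: since $a=\pm b$, the supports agree only for $a=b=\frac12$, and then $\tau_b=\St_2$ while $\tau_{a-1}=\one_2$. By Lemma~\ref{lem:reducible}, $\alpha\times\tau_b$ is irreducible, so $\pi\simeq\alpha\times\tau_b$.

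It remains to show that $k=1$. Put $J=r_{(1,1)}W$ and $\eta=\nu^b\otimes\nu^{-b}$. As $\one_2$ is not a quotient of $W$, we have, by \eqref{eq:adj} and \eqref{eq:W},
\begin{equation}\label{eq:cyclic}
\Hom(J,\eta)=\Hom(W,\nu^b\times\nu^{-b})=\Hom(W,\tau_b)=\Hom(\pi,\alpha\times\tau_b)\simeq\C.
\end{equation}
Let $\varpi$ be a uniformizer of $\F$, and put $z=\diag(1,\dots,1,\varpi)$ and $\zeta=\nu(\varpi)^{-b}$. The element $z$ is central in $M_{(n-1,1)}$, and also in the subgroup $G_1\times G_1$ of the last block $G_2$. The generalized $\zeta$-eigenspace $E$ of $z$ is a direct summand of $J$, and its constituents are the copies of $\eta$ in $J$. Thus
$$\dim E=k\quad\text{if }b\ne0,\qquad\dim E=2k\quad\text{if }b=0.$$
The centre $\F^\times$ of $G_2$ acts on $W$ by scalars, because $\pi$ and $\alpha$ have central characters. So the cocompact central subgroup $\F^\times z^\Z$ of $G_1\times G_1$ acts by scalars on $E/(z-\zeta)E$. This quotient of $J$ is therefore semisimple, and by \eqref{eq:cyclic} it is one-dimensional. In other words, $z$ acts on $E$ as a single Jordan block.

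On the other hand, $\alpha\otimes J$ is a quotient of a Jacquet module of $r_{(n-1,1)}\pi$. So any polynomial in $z$ that annihilates $r_{(n-1,1)}\pi$ annihilates $E$. The geometric lemma filters $r_{(n-1,1)}(\alpha\times\tau_b)$ by
$$(Z[a,b-1]\times\tau_b)\otimes\nu^b,\qquad(\alpha\times\nu^b)\otimes\nu^{-b},\qquad(\alpha\times\nu^{-b})\otimes\nu^b,$$
the last piece being absent when $b=\frac12$. On each piece $z$ acts by a scalar. If $b\ne0$, this scalar is $\zeta$ on the middle piece only, so $k=\dim E\le1$. If $b=0$, it is $\zeta$ on all three, so $2k=\dim E\le3$. In both cases $k=1$.
\end{proof}

Propositions~\ref{prop:pi12}, \ref{prop:existence} and~\ref{prop:key} prove parts (i) and (ii) of Theorem~\ref{thm:A}.

\section{Langlands parameters}\label{sec:langlands}

As in \cite{Sha26}, the parameter $\varphi_\pi$ is the direct sum, over the segments of $\mm(\pi)$, of the parameters of the Jacquet--Langlands transfers of the corresponding discrete series. These summands are irreducible and determine the segments \cite{DKV84,HT01,Hen00}. Hence
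\begin{equation}\label{eq:param}
\varphi_\pi\simeq\varphi_\alpha\oplus\varphi_\tau\quad\Longleftrightarrow\quad\mm(\pi)=\mm(\alpha)+\mm(\tau).
\end{equation}

\begin{lemma}\label{lem:multisegments}
We have $\mm(\pi_1)=\mm(\alpha)+\mm(\tau_{a-1})$ and $\mm(\pi_2)=\mm(\alpha)+\mm(\tau_{-b-1})$.
\end{lemma}

\begin{proof}
By symmetry, we consider only $\pi_1$. If $a\ne\frac32$, then $\mm(\tau_{a-1})=[a-1]+[1-a]$. By \ref{S1}, either $\pi_1=Z[a-1,b]\times\nu^{1-a}$, or $1-a=b+1$ and $\pi_1=Z[a-1,b+1]$. In both cases the formula follows from \ref{S4}.

If $a=\frac32$, then $\alpha\times\nu^{-1/2}$ is irreducible, and
$$\pi_1\hookrightarrow Z[\tfrac12,b]\times\nu^{-1/2}\hookrightarrow\nu^{1/2}\times\alpha\times\nu^{-1/2}\simeq\nu^{1/2}\times\nu^{-1/2}\times\alpha.$$
So $\pi_1$ embeds in $\tau\times\nu^{3/2}\times\dots\times\nu^b$ with $\tau=\St_2$ or $\tau=\one_2\subset\nu^{-1/2}\times\nu^{1/2}$. By \ref{S4}, $\mm(\pi_1)=\mm(\alpha)+\mm(\tau)$. The choice $\tau=\one_2$ would give $\pi_1=Z[-\frac12,b]$, which by \ref{S1} is the other constituent of $\xi_1$. Thus $\tau=\St_2=\tau_{a-1}$.
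\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(iii)}]
By part (i), Lemma~\ref{lem:multisegments} and \ref{S4}, we have $d_s(\pi)\ne0$ if and only if $\mm(\pi)=\mm(\alpha)+\mm(\tau)$ for some $\tau$ in
$$\{\tau_{a-1},\tau_{-b-1}\}\cup\{\tau\in\T:\alpha\times\tau\text{ is irreducible}\}.$$
By Lemma~\ref{lem:reducible}, this set equals $\{\tau_{a-1},\tau_{-b-1}\}\cup\T$. By Corollary~\ref{cor:T}, $\tau_x$ lies in $\T$ unless $x=-\frac12$, in which case it is $\one_2$. Finally, $a-1=-\frac12$ means $s=-\frac{n-2}2$, and $-b-1=-\frac12$ means $s=\frac{n-2}2$. So the set is $\T\cup\{\one_2\}$ for $s=\pm\frac{n-2}2$, and $\T$ otherwise. We conclude by \eqref{eq:param}.
\end{proof}

\end{document}
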